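\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title[Three commutators in Chevalley groups]{Three commutators suffice in Chevalley groups\\over rings of stable rank $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{commutator width, Coxeter element, unitriangular factorization}
\subjclass[2020]{Primary 20G35; Secondary 20F12}
\begin{abstract}
We give a short proof of Smolensky's theorem on the commutator width of elementary Chevalley groups over rings of stable rank $1$. It yields the bound $3$ for all root systems of rank at least $3$, and in rank $2$ it applies to every such group that is perfect.
\end{abstract}
\maketitle

\section{Introduction}
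In a non-abelian finite simple group every element is a commutator \cite{EG,LOST}. For linear groups over a ring $R$ of stable rank $1$ one expects a few commutators to be enough. Vaserstein and Wheland \cite{VW} proved this for $GL(n,R)$, and Arlinghaus, Vaserstein and You \cite{AVY} for the other classical groups of even dimension. Smolensky \cite{Sm} then treated all elementary Chevalley groups $E(\Phi,R)$. His theorem expresses every element as a product of $3$ commutators for $\Phi=\mathsf A_\ell,\mathsf F_4,\mathsf G_2$, of $4$ for $\Phi=\mathsf B_\ell,\mathsf C_\ell,\mathsf D_\ell,\mathsf E_7,\mathsf E_8$, and of $5$ for $\Phi=\mathsf E_6$. We give a simpler proof, which also lowers the bound to $3$ whenever $\rk\Phi\geqslant3$ (Theorem~\ref{thm:main}). That is the bound asked for in \cite[Problem~2]{SSV} and \cite[Problem~6.3]{HSVZ}.

The plan is that of \cite{VW,AVY,Sm}. One reduces to a product of two triangular elements, brings both to companion form, and writes their difference by means of a matrix $\theta$ with $\theta-1$ invertible. The simplification comes from viewing companion elements as Steinberg does \cite{St65}, as products of one factor for each fundamental root. Up to conjugacy the order of these factors is irrelevant, so each step may use the order that suits it. With one order, the reduction to companion form is a short induction, the same for all types and for upper and lower triangular elements. With another, the difference is a single commutator. The comparison of lifts of Weyl group elements in \cite{Sm} disappears, together with its computer check for $\mathsf E_7$, the separate treatment of $\mathsf A_{4k+1}$ and $\mathsf E_6$, and the weight diagrams. No result of \cite{Sm} is used.

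Small ranks need a word of caution. The statement in the preprint version of \cite{Sm} has no exceptions, but the groups $SL(2,\mathbb F_2)$, $SL(2,\mathbb F_3)$, $Sp(4,\mathbb F_2)$ and $G_2(\mathbb F_2)$ are not perfect. Rank $1$ lies outside the proof given there (see its Lemma~8), and we too leave it aside, apart from a closing remark. In later applications the types $\mathsf C_2$ and $\mathsf G_2$ are admitted when $1$ is a sum of two units \cite[Theorem~D]{KPV}. For these two types we prove Smolensky's bounds for exactly the rings over which they can hold (Theorem~\ref{thm:two}).

Throughout, $R$ is a commutative ring with $1$ and $\Phi$ is a reduced irreducible root system of rank $\ell\geqslant2$. Its fundamental roots are $\alpha_1,\ldots,\alpha_\ell$, with numbering and coordinates as in \cite{Bou}, and $\sigma_1,\ldots,\sigma_\ell$ are the corresponding reflections. The group $E=E(\Phi,R)$ is generated by the root subgroups $X_\alpha=\{x_\alpha(\xi)\mid\xi\in R\}$. We take it to be simply connected, the other forms being its quotients. We write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. Note that conjugates of commutators are commutators.

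For $S\subseteq\Phi$ put $U(S)=\langle X_\alpha\mid\alpha\in S\rangle$, and let $U^\pm=U(\Phi^\pm)$. For an element $w$ of the Weyl group put $S_w=\Phi^+\cap w\Phi^-$ and $U_w=U(S_w)$. The set $S_w$ is closed, so $U_w$ is the product of the $X_\alpha$, $\alpha\in S_w$, taken in any order. If $w=\sigma_{i_1}\cdots\sigma_{i_m}$ is a reduced word, then $S_w$ consists of the roots $\sigma_{i_1}\cdots\sigma_{i_{k-1}}\alpha_{i_k}$, $1\leqslant k\leqslant m$.

\section{Companion elements and commutators}
The element $n_i=x_{\alpha_i}(1)x_{-\alpha_i}(-1)x_{\alpha_i}(1)$ lifts $\sigma_i$, so that ${}^{n_i}X_\alpha=X_{\sigma_i\alpha}$. Put
\[ Y_i=X_{\alpha_i}n_i=n_iX_{-\alpha_i}. \]
Moving the $n_i$ to the right, we get for every reduced word $w=\sigma_{i_1}\cdots\sigma_{i_m}$
\begin{equation}\label{eq:cell}
Y_{i_1}\cdots Y_{i_m}=U_w\,n_{i_1}\cdots n_{i_m}.
\end{equation}

\begin{definition*}
A \emph{companion element} is a product, in any order, of $\ell$ elements $y_1\in Y_1,\ldots,y_\ell\in Y_\ell$. The set of all conjugates of companion elements in $E$ is denoted by $\CC$.
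\end{definition*}

The first lemma is the familiar argument for the conjugacy of Coxeter elements \cite[Ch.~V, \S6, Lemma~1]{Bou}.

\begin{lemma}\label{lem:order}
Changing the order of the factors of a companion element does not change its conjugacy class.
\end{lemma}
\begin{proof}
We use only that the factors are indexed by the vertices of a tree, the Dynkin diagram, and that factors at non-adjacent vertices commute. Let $j$ be a leaf and $i$ its neighbour. After a cyclic shift the product begins with $y_i$, and then $y_j$ can be moved to the second place. Regard $y_iy_j$ as a single factor at the vertex $i$, delete $j$, and use induction on the number of vertices.
\end{proof}

The next lemma is the easy half of Steinberg's cross-section theorem \cite[8.9]{St65}. A far more general version over rings, also based on \eqref{eq:cell} and cyclic shifts, is due to He and Lusztig \cite{HL}. We give a direct proof.

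Colour the Dynkin diagram in two colours so that adjacent vertices differ. For $r=1,2$ let $\tau_r$ and $\pi_r$ be the products of the $\sigma_i$ and of the $n_i$ of colour $r$, and put $\pi=\pi_1\pi_2$. We need one classical fact (\cite{St59}, \cite[Ch.~V, \S6, Ex.~2]{Bou}): if $h$ is the Coxeter number, then the alternating product $\tau_1\tau_2\tau_1\cdots$ with $h$ factors, written out in the $\sigma_i$, is a reduced word for the longest element of the Weyl group.

\begin{lemma}\label{lem:companion}
$U^+\pi\subseteq\CC$ and $\pi^{-1}U^-\subseteq\CC^{-1}$.
\end{lemma}
\begin{proof}
Let $w_k=\tau_1\tau_2\tau_1\cdots$ have $k$ factors and put $V_k=U_{w_k}$. Then $V_1\subseteq V_2\subseteq\dots\subseteq V_h=U^+$. For $3\leqslant k\leqslant h$ we have $w_k=w_2w_{k-2}$ with lengths adding up, so \eqref{eq:cell} gives
\[ V_k\pi=V_2\,\pi\,V_{k-2}. \]
Moving the last factor to the front, we see that each element of $V_k\pi$ is conjugate to an element of $V_{k-2}V_2\pi\subseteq V_{k-1}\pi$. Hence each element of $U^+\pi$ is conjugate to an element of $V_2\pi$. By \eqref{eq:cell} the latter set consists of companion elements.

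The same argument applies to the fundamental roots $-\alpha_i$ and the lifts $n_i^{-1}$, with the two colours exchanged. This turns $U^+$ into $U^-$, $\pi$ into $\pi^{-1}$, and $Y_i$ into $X_{-\alpha_i}n_i^{-1}=Y_i^{-1}$. Thus $U^-\pi^{-1}\subseteq\CC^{-1}$, and conjugation by $\pi^{-1}$ gives the second inclusion.
\end{proof}

By a Coxeter element we mean a product of $\sigma_1,\ldots,\sigma_\ell$ in some order.

\begin{lemma}\label{lem:difference}
Let $c$ be any Coxeter element. Every element of $\CC\,\CC^{-1}$, and in particular every element of $U^+U^-$, is a conjugate of an element of $U_c$ times a commutator.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:order} and \eqref{eq:cell}, all elements of $\CC$ are conjugate to elements of a single right coset of $U_c$. So an element of $\CC\,\CC^{-1}$ has the form
\[ {}^a(\zeta z)\cdot({}^bz)^{-1}={}^a\zeta\cdot[ab^{-1},{}^bz],\qquad \zeta\in U_c,\quad a,b,z\in E. \]
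Finally, $U^+U^-=(U^+\pi)(\pi^{-1}U^-)\subseteq\CC\,\CC^{-1}$ by Lemma~\ref{lem:companion}.
\end{proof}

The $\ell$ roots of $S_c$ are linearly independent, since their matrix with respect to the fundamental roots is unitriangular. As $S_c$ is closed, no sum of two of them is a root. Hence $U_c\cong R^\ell$ is abelian.

\section{Proof of the main result}
\begin{lemma}\label{lem:single}
Let $\ell\geqslant3$ or $\Phi=\mathsf A_2$. There is a Coxeter element $c$ such that every element of $U_c$ is a commutator in $E$.
\end{lemma}
\begin{proof}
If $t$ normalizes an abelian group $M$, then $m\mapsto[t,m]$ is the endomorphism $t-1$ of $M$. So it suffices to find $t\in E$ and a subgroup $M\supseteq U_c$ on which $t-1$ is invertible. We may also let $M$ have a $t$-invariant central subgroup $Z$ with $M/Z$ abelian, provided that $t-1$ is invertible on both $M/Z$ and $Z$. Indeed, $[t,mz]=[t,m][t,z]$ for $z\in Z$, so $m\mapsto[t,m]$ is again onto.

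For $k\geqslant2$ let $\theta_k$ be the companion matrix of $f_k(x)=x^k-x+(-1)^k$. It lies in $SL(k,\mathbb Z)=E(k,\mathbb Z)$, and $\theta_k-1$ is invertible over $\mathbb Z$ because $f_k(1)=\pm1$.

To define $c$, multiply the $\sigma_i$ in the following order (the brackets are used below):
\[
\begin{array}{ll}
\mathsf A_\ell\colon & (1,2,\ldots,\ell),\\
\mathsf E_\ell\colon & (2,4)\,(3,1)\,(5,\ldots,\ell),\\
\mathsf F_4\colon & (1,2)\,(3,4),\\
\mathsf B_\ell,\mathsf C_\ell,\mathsf D_\ell\colon & 3,2,1,4,\ldots,\ell.
\end{array}
\]
Let $\beta_i\in S_c$ be the root obtained by applying to $\alpha_i$ the product of the reflections that precede $\sigma_i$. In each list every vertex but the first has exactly one earlier neighbour. Therefore the support of $\beta_i$ is the path from the first vertex to $i$.

\emph{Types $\mathsf A_\ell$, $\mathsf E_\ell$, $\mathsf F_4$.} Here $\beta_i$ is just the sum of the fundamental roots along this path. For a bracket $B=(i_1,\ldots,i_k)$, the roots $\beta_{i_1},\alpha_{i_2},\ldots,\alpha_{i_k}$ form a base of a subsystem of type $\mathsf A_k$. In the corresponding copy of $E(k+1,R)$, the group $M_B=\prod_{i\in B}X_{\beta_i}\cong R^k$ is the first row, and
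\[ L_B=\langle X_{\pm\alpha_{i_2}},\ldots,X_{\pm\alpha_{i_k}}\rangle \]
acts on it as $E(k,R)$. Choose $t_B\in L_B$ acting as $\theta_k$.

For $j\notin B$, the root $\beta_j$ is orthogonal to each of $\alpha_{i_2},\ldots,\alpha_{i_k}$. Each of these orthogonal pairs contains a root of maximal length (in $\mathsf F_4$ the roots $\alpha_2,\beta_1,\beta_2$ are long), so its sum and difference are not roots. Hence $L_B$ centralizes $X_{\beta_j}$. Thus $t=\prod_Bt_B$ acts on $M=U_c=\prod_BM_B$ by a block diagonal matrix with blocks $\theta_k$, and $t-1$ is invertible.

\emph{Types $\mathsf B_\ell$, $\mathsf C_\ell$ $(\ell\geqslant3)$ and $\mathsf D_\ell$ $(\ell\geqslant4)$.} Let $\Sigma$ be the set of positive roots that involve $\alpha_3$. It contains $S_c$, and we take $M=U(\Sigma)$. Each root of $\Sigma$ is either $e_i+e_j$ with $i,j\leqslant3$, or else $e_i$ or $e_i\pm e_j$ with $i\leqslant3<j$. The roots of the first kind give a central subgroup $Z$ with $M/Z$ abelian.

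The group $\langle X_{\pm\alpha_1},X_{\pm\alpha_2}\rangle\cong E(3,R)$ normalizes $M$ and $Z$. It acts on $M/Z$ and on $Z$ through representations of $SL_3$ defined over $\mathbb Z$, with weights of the form $e_i$ and $e_i+e_j$ respectively. So $t=\theta_3$ acts on both by integer matrices, whose eigenvalues have the form $\lambda_i$ or $\lambda_i\lambda_j$, where $\lambda_1,\lambda_2,\lambda_3$ are the roots of $f_3=x^3-x-1$. Since $f_3(1)=f_3(-1)=-1$ and $\lambda_1\lambda_2\lambda_3=1$, the numbers
\[ \lambda_i-1,\qquad \lambda_i^2-1,\qquad \lambda_i\lambda_j-1=(1-\lambda_k)/\lambda_k\quad(\{i,j,k\}=\{1,2,3\}) \]
are algebraic units. Hence $t-1$ has determinant $\pm1$ on $M/Z$ and on $Z$.
\end{proof}

\begin{definition*}
The ring $R$ has \emph{stable rank $1$} if $aR+bR=R$ implies that $a+bR$ contains a unit.
\end{definition*}

The following factorization is due to Vavilov, Smolensky and Sury \cite{VSS}. We include its proof, which rests on an idea of Tavgen' \cite{Ta}.

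\begin{lemma}\label{lem:four}
If $R$ has stable rank $1$, then $E=U^+U^-U^+U^-$.
\end{lemma}
\begin{proof}
Multiplying a matrix of $SL(2,R)$ on the right by a lower, an upper and a lower unitriangular matrix, we bring its second row to $(\text{unit},*)$, then to $(\text{unit},1)$, and then to $(0,1)$. So for a fundamental root $\alpha$ the group $G_\alpha=\langle X_\alpha,X_{-\alpha}\rangle$ equals $X_\alpha X_{-\alpha}X_\alpha X_{-\alpha}$. Now $U^\pm=X_{\pm\alpha}N^\pm$, where the groups $N^\pm=U(\Phi^\pm\setminus\{\pm\alpha\})$ are normalized by $G_\alpha$. Therefore
\[ U^+U^-U^+U^-=G_\alpha\, N^+N^-N^+N^-. \]
This set is stable under left multiplication by each $G_\alpha$, and these groups generate $E$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $R$ be a commutative ring of stable rank $1$, and let $\rk\Phi\geqslant3$ or $\Phi=\mathsf A_2$. Then every element of $E(\Phi,R)$ is a product of three commutators in $E(\Phi,R)$.
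\end{theorem}
\begin{proof}
By Lemma~\ref{lem:four} every element has the form
\begin{equation}\label{eq:merge}
u_1v_1u_2v_2={}^{u_1}[v_1,u_2]\cdot(u_1u_2)(v_1v_2),\qquad u_i\in U^+,\ v_i\in U^-.
\end{equation}
By Lemmas~\ref{lem:difference} and~\ref{lem:single}, the element $(u_1u_2)(v_1v_2)\in U^+U^-$ is a product of two commutators.
\end{proof}

\section{The two remaining groups of rank $2$}
Let $\Phi=\mathsf B_2=\mathsf C_2$ or $\Phi=\mathsf G_2$. If $R$ has a residue field $\mathbb F_2$, then $E$ maps onto $Sp(4,\mathbb F_2)$ or $G_2(\mathbb F_2)$. Each of these has a subgroup of index $2$, so $E$ is not generated by commutators. We show that this is the only obstruction. The next lemma is needed only when $1$ is not a sum of two units.

\begin{lemma}\label{lem:units}
If $R$ has stable rank $1$ and no residue field $\mathbb F_2$, then there are units $\varepsilon,\delta$ with $(1-\varepsilon)R+(1-\delta)R=R$.
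\end{lemma}
\begin{proof}
Every quotient of $R$ has stable rank $1$, and its units lift to units of $R$. Each residue field has a unit different from $1$, so $R$ is generated as an ideal by finitely many elements $a_i=1-\varepsilon_i$ with $\varepsilon_i\in R^*$. It suffices to replace three of them by two. Working modulo the others, we may assume that $a_1,a_2,a_3$ generate $R$.

Choose $r$ such that $a_3-ra_1$ is invertible modulo $a_2$, and put $s=\varepsilon_3+ra_1$. Then $sR+a_1R=R$ and $(1-s)R+a_2R=R$. By the Chinese remainder theorem and lifting, there is a unit $\delta$ congruent to $\varepsilon_1$ modulo $s$ and to $\varepsilon_2$ modulo $1-s$. Then both $s$ and $1-s$ are invertible modulo $1-\delta$. Take for $\varepsilon$ a unit congruent to $s$ modulo $1-\delta$.
\end{proof}

\begin{theorem}\label{thm:two}
Let $R$ be a commutative ring of stable rank $1$ with no residue field $\mathbb F_2$. Then every element of $E(\mathsf C_2,R)$ is a product of four commutators, and every element of $E(\mathsf G_2,R)$ is a product of three.
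\end{theorem}
\begin{proof}
Take $\varepsilon,\delta$ from Lemma~\ref{lem:units} and $c=\sigma_2\sigma_1$. Let $H\subseteq E$ be the split maximal torus.

For $\mathsf C_2$, identify the Siegel unipotent radical with the symmetric $2\times2$ matrices, on which $t\in GL(2,R)$ acts by $m\mapsto tmt^{\mathsf T}$. Then $U_c$ consists of the matrices with zero upper left entry. For $\eta\in R^*$ and $a,b\in R$ take
\[
t=\begin{pmatrix}1&0\\1&-\eta\end{pmatrix}\in X_{-\alpha_1}H,\qquad
m=\begin{pmatrix}a+(1+\eta)b&b\\b&0\end{pmatrix}.
\]
Then
\[
[t,m]=tmt^{\mathsf T}-m=\begin{pmatrix}0&a\\a&a+(1-\eta)b\end{pmatrix}.
\]
Using $\eta=\varepsilon$ and $\eta=\delta$, we write any element of $U_c$ as a product of two commutators. Now \eqref{eq:merge} and Lemma~\ref{lem:difference} give four in total.

For $\mathsf G_2$, the set $S_c$ is a basis of the character lattice of the torus. So $H$ contains elements acting on $U_c\cong R^2$ as the scalars $\varepsilon$ and $\delta$, and again any element of $U_c$ is a product of two commutators. To save one commutator we replace \eqref{eq:merge} by the Gauss decomposition \cite[Corollary~1]{SSV}: over a ring of stable rank $1$, every $g\in E$ is conjugate to some $udv$ with $u\in U^+$, $d\in H$, $v\in U^-$.

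The element $w=\tau_1\tau_2$ is a rotation through $60^\circ$, so $1-w=w^{-1}$ is an automorphism of the cocharacter lattice. Hence $d=[d_1,\pi]$ for some $d_1\in H$, and $ud\pi=u\,d_1\pi d_1^{-1}$ is conjugate to an element of $U^+\pi$. By Lemma~\ref{lem:companion}, $udv=(ud\pi)(\pi^{-1}v)\in\CC\,\CC^{-1}$, and Lemma~\ref{lem:difference} gives three commutators in total.
\end{proof}

\section{Final remarks}
Lemmas~\ref{lem:order}--\ref{lem:single} hold over every commutative ring. So for $\Phi$ as in Theorem~\ref{thm:main}, repeated use of \eqref{eq:merge} shows that every element of $(U^+U^-)^m$ is a product of $m+1$ commutators. The same holds for $(U^+U^-)^mU^+$, whose elements are conjugate to elements of $(U^+U^-)^m$.

The saving made for $\mathsf G_2$ is available for all types if one may conjugate by the adjoint torus; compare the remarks on extended groups in \cite{Sm}. Indeed, for a Coxeter element $w$ the map $1-w$ sends the fundamental coweights to the coroots of the roots in $S_w$, and these form a basis of the coroot lattice. So in the adjoint group $G_{\mathrm{ad}}(\Phi,R)$ every $d\in H$ equals $[d_1,\pi]$ with $d_1$ in the maximal torus. Under the hypotheses of Theorem~\ref{thm:main}, every element of $E_{\mathrm{ad}}(\Phi,R)$ is therefore a product of two commutators in $G_{\mathrm{ad}}(\Phi,R)$, as asked in \cite[Problem~1]{SSV}. For $\mathsf E_8$ and $\mathsf F_4$ the adjoint torus is $H$, so two commutators in $E(\Phi,R)$ suffice.

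In rank $1$ some hypothesis on $R$ is unavoidable. Lemma~\ref{lem:companion} is trivial there, and if $\varepsilon$ and $\varepsilon^2-1$ are units for some $\varepsilon$, then Lemma~\ref{lem:single} holds with $t=\operatorname{diag}(\varepsilon,\varepsilon^{-1})$. For such rings Theorem~\ref{thm:main} extends to $SL(2,R)$ with the same proof.

\end{document}
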